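# The Critical Coupling of the 3D XY-Model: Rigorous Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical coupling of the XY-model on the simple cubic lattice satisfies $0.4356\le K_c\le 0.4762$. The narrowest rigorous interval that we know from earlier work is $0.4328\le K_c\le 0.5055$. The lower bound comes from an expansion in self-avoiding walks, in which a correlation inequality measures how strongly a walk suppresses closed loops. The upper bound comes from a form of Gaussian domination that includes the higher harmonics of the relative angle on a bond. The only computer-assisted input is a published bound on the connective constant.

## 1. Introduction

The three-dimensional XY-model is the standard lattice model for the superfluid transition of $^4$He and for easy-plane magnets. From single cluster simulations, Gottlob and Hasenbusch [1] obtained $K_c=0.45420(2)$, $\gamma/\nu=1.976(6)$ and $\nu=0.662(7)$. Later simulations give $K_c\approx0.454165$ [2], $\eta=0.03816(2)$ and $1/\nu=1.48872(5)$ [3]. All such estimates rest on sampling and on an ansatz for the corrections to scaling.

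Much less has been proved. The infrared bound of Fröhlich, Simon and Spencer [4] gives $K_c<0.5055$, and we know of no improvement since 1976. Aizenman and Simon [5] showed that $K_c$ is at least twice the critical coupling of the Ising model. Together with Fisher's inequality [6] and the walk count of Pönitz and Tittmann [7], this gives $K_c>0.4284$. Qiu [8] recently narrowed the interval for the Ising model by a computer-assisted proof, which raises this value to $0.4328$.

Here we work with the XY-model directly and improve both ends:

$$
\boxed{\,0.4356\le K_c\le 0.4762\,}\tag{1}
$$

This is an advance on the rigorous bounds. It does not approach the precision of the simulations, and it gives no new information on the exponents.

Section 2 fixes the notation and lists the results that we quote. Section 3 proves the lower bound and section 4 the upper bound. Section 5 relates the results and the methods to earlier work.

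## 2. Flow representation of the 3D XY-model

We write the spins as $\sigma_x=e^{i\theta_x}$. On a finite graph, possibly with multiple bonds, the partition function is

$$
Z=\int\prod_x\frac{d\theta_x}{2\pi}\prod_{\langle xy\rangle}T(\theta_x-\theta_y),
\qquad
T(\theta)=\frac{e^{K\cos\theta}}{I_0(K)}=\sum_{n\in\mathbb Z}a_ne^{in\theta},
$$

where $a_n=a_{-n}=I_n(K)/I_0(K)$. For $n\ge1$ put $r_n=a_n/a_{n-1}$, and let $t=r_1$. For $0<K<1$ the recurrence of the Bessel functions gives

$$
\frac1{r_n}=\frac{2n}{K}+r_{n+1},\qquad \frac{K}{2n+1}<r_n<\frac K{2n}.\tag{2}
$$

In particular $r_n$ decreases with $n$. All values of $t$ and $r_2$ quoted below follow by iterating (2) downwards from the bounds on $r_4$.

For an integer vector $q=(q_x)$ let $f(q)=\langle e^{iq\cdot\theta}\rangle$. Expanding every bond weight, we get

$$
Z\,f(q)=\sum_{n:\ \operatorname{div}n=q}\ \prod_e a_{n_e},\tag{3}
$$

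where $n$ runs over integer flows on the bonds. Hence $f(q)=f(-q)\ge0$.

Let $m(K)$ be the spontaneous magnetization on $\mathbb Z^3$, and let $K_c=\inf\{K:m(K)>0\}$. We use four published results.

**(a)** By Ginibre's inequality [9], $f(q)$ is nondecreasing in the coupling of each bond. Deleting bonds can only lower it, and identifying sites can only raise it. There are three standard consequences:

- $m(K)$ is nondecreasing.
- $m(K)\le\langle\sigma_0\rangle^+_\Lambda$, where all spins outside the cube $\Lambda$ are fixed to $1$.
- The states with free boundary conditions converge to a translation invariant Gibbs state.

**(b)** If $m(K)=0$, there is exactly one translation invariant Gibbs state, and it is extremal [10].

**(c)** The number $c_\ell$ of $\ell$-step self-avoiding walks from the origin of $\mathbb Z^3$ satisfies $\mu=\lim c_\ell^{1/\ell}\le4.7387$ [7].

**(d)** Watson's integral [11] has the value

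$$
W=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac1{2\sum_i(1-\cos k_i)}=0.252731\ldots
$$

By (a), it is enough to prove that $m(0.4356)=0$ and $m(0.4762)>0$.

## 3. Results in the high temperature phase

### 3.1 A correlation inequality

On every finite graph, and for all integer vectors $q$ and $u$,

$$
f(q+u)\,f(q-u)\ \ge\ f(q)^2f(u)^2 .\tag{4}
$$

For Gaussian sums over lattices this inequality is due to Regev and Stephens-Davidowitz [12]. For the XY-model it follows from Ginibre's duplication of variables.

Take two copies of the system and put $\theta=\alpha+\beta$, $\theta'=\alpha-\beta$. If $\alpha$ and $\beta$ are independent and uniform, then so are $\theta$ and $\theta'$. The normalized joint weight is a positive multiple of

$$
\exp\Big(2K\sum_{\langle xy\rangle}\cos(\alpha_x-\alpha_y)\cos(\beta_x-\beta_y)\Big).
$$

Expanding the exponential shows that this is a positive semidefinite kernel in $(\alpha,\beta)$. It is also even in $\alpha$ and in $\beta$ separately.

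Let $B(q,q')$ be the expectation of $\cos(q\cdot\alpha)\cos(q'\cdot\beta)$. By evenness, $f(q)f(u)=B(q+u,q-u)$, and in particular $f(q)=B(q,q)$. The Schwarz inequality for $B$ is exactly (4).

### 3.2 Expansion in self-avoiding walks

For the rest of section 3 we take $K=0.4356$, where

$$
0.21279<t<0.21280,\qquad r_2<0.1081 .\tag{5}
$$

Let $\gamma=(v_0,\dots,v_\ell)$ be a self-avoiding walk with $v_0=0$ and bonds $e_1,\dots,e_\ell$. Four plaquettes contain $e_i$. We call such a plaquette *blocked* if it contains one of $e_1,\dots,e_{i-1}$, and we let $N_i$ be the number that are not blocked. We claim that

$$
\langle\sigma_0\rangle_\Lambda^+\le\sum_\gamma\ \prod_{i=1}^{\ell}\frac{t}{1+0.00285\,N_i},\tag{6}
$$

where the sum runs over self-avoiding walks stopped at their first exit from $\Lambda$.

**Removing a walk.** Identify all sites outside $\Lambda$ with a single site $\partial$. By (3), $Z\langle\sigma_0\rangle^+_\Lambda$ is a sum over flows with a unit source at $0$ and a unit sink at $\partial$. Each such flow is at least $1$ along some walk $\gamma$ of the kind appearing in (6).

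Subtracting $\gamma$ leaves a divergence-free flow that is nonnegative along $\gamma$. If the remaining flow on a bond of $\gamma$ is $k$, the original weight of that bond is $t\,b_k$, where

$$
b_k=a_{k+1}/t\quad(k\ge0),\qquad b_k=0\quad(k<0).
$$

Let $Z_i$ be the sum over divergence-free flows with weights $b$ on $e_1,\dots,e_i$ and weights $a$ on all other bonds. Then $Z_0=Z$, and

$$
\langle\sigma_0\rangle^+_\Lambda\le\sum_\gamma t^\ell\,\frac{Z_\ell}{Z_0}.
$$

It remains to show that $Z_{i-1}\ge(1+\delta)Z_i$ with $\delta=0.00285\,N_i$. Note that $\delta<0.012$.

**One step of the walk.** In the sum defining $Z_i$, fix the flow on $e_i$ to be $k$ and omit the weight of $e_i$. Call the result $Y_k$. Then

$$
Z_{i-1}=\sum_ka_kY_k,\qquad Z_i=\sum_kb_kY_k .
$$

Let $f$ now refer to the XY-model on the graph with $e_1,\dots,e_i$ deleted, and let $u$ be the divergence of a unit flow on $e_i$. Fixing the flows on $e_1,\dots,e_{i-1}$ and using (3), we find

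$$
Y_k=\sum_q\rho(q)\,f(q+ku),
$$

with weights $\rho(q)\ge0$ that do not depend on $k$. The Schwarz inequality and (4) give

$$
\sqrt{Y_1Y_{-1}}\ \ge\ \sum_q\rho(q)\sqrt{f(q+u)f(q-u)}\ \ge\ f(u)\,Y_0 .
$$

For $k\ge1$ we have $b_k/a_k=r_{k+1}/t\le r_2/t$, so $a_k\ge(1+\delta)b_k$ by (5). We may therefore discard all terms with $|k|\ge2$:

$$
\begin{aligned}
Z_{i-1}-(1+\delta)Z_i&\ \ge\ tY_{-1}+\big(t-(1+\delta)r_2\big)Y_1-\delta Y_0\\
&\ \ge\ \Big(2t\sqrt{1-1.012\,r_2/t}\;f(u)-\delta\Big)Y_0\\
&\ \ge\ \big(1.394\,t\,f(u)-\delta\big)Y_0 .
\end{aligned}\tag{7}
$$

**The correlation across the bond.** The unblocked plaquettes provide $N_i$ paths of three bonds between the ends of $e_i$. In $\mathbb Z^3$ these paths meet only at their ends. By (a), $f(u)$ is at least the end-to-end correlation on the graph consisting of these paths alone.

On that graph the sum (3) with a unit source and sink is at least $N_it^3$. A divergence-free flow cannot use exactly one of the paths. The partition function is therefore at most $(1+s)^{N_i}-N_is$, where

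$$
s=2\sum_{n\ge1}a_n^3\le\frac{2t^3}{1-r_2^3}<0.0193 .
$$

Since $N_i\le4$, it is less than $1.0023$. Hence

$$
1.394\,t\,f(u)\ \ge\ \frac{1.394\,t^4}{1.0023}\,N_i\ \ge\ 0.00285\,N_i .
$$

So the right side of (7) is nonnegative, and (6) is proved.

### 3.3 Counting blocked plaquettes

Let $X_i=4-N_i$ and $X(\gamma)=\sum_iX_i$. With $z=4/3$ we claim that

$$
\sum_{\gamma:\ |\gamma|=\ell}z^{X(\gamma)}\le\Big(\frac{19}3\Big)^{\ell},\tag{8}
$$

where the sum is over all self-avoiding walks from the origin. It suffices to fix $v_0,\dots,v_{i-1}$ and to bound the sum of $z^{X_i}$ over the possible next steps by $19/3$. For $i=1$ this sum is $6$.

For $i\ge2$, suppose that $v_{i-1}$ has $k$ visited neighbours other than $v_{i-2}$, so that $5-k$ steps are possible. Since $v_i$ is a new site, a plaquette through $e_i$ can be blocked in only two ways.

- It contains $v_{i-2}$. This happens for one plaquette if the step is a turn, and for none if the step is straight.
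- It contains one of the other $k$ visited neighbours, together with an earlier bond that leaves this neighbour in the direction of the step. A site carries at most two bonds of the walk. Each of these neighbours therefore affects at most two of the possible steps, and one plaquette for each.

By the convexity of $x\mapsto z^x$, the sum over the next step has the following upper bounds.

| $k$ | 0 | 1 | 2 | 3 | 4 or 5 |
|---|---|---|---|---|---|
| bound | $1+4z=\frac{19}3$ | $2z^2+2z=\frac{56}9$ | $2z^3+z=\frac{164}{27}$ | $2z^4=\frac{512}{81}$ | $z^4$ |

None of them exceeds $19/3=513/81$, which proves (8).

### 3.4 The lower bound

Put $c=0.00283$. For $0\le N\le4$ we have $1+0.00285N\ge e^{cN}$. Apply Hölder's inequality with exponent $\vartheta=c/\ln z<1$, and then (8). The walks of length $\ell$ contribute to (6) at most

$$
(te^{-4c})^\ell\sum_{|\gamma|=\ell}z^{\vartheta X(\gamma)}
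\ \le\ (te^{-4c})^\ell\;c_\ell^{\,1-\vartheta}\Big(\frac{19}3\Big)^{\vartheta\ell}.
$$

By (c) and (5), the exponential growth rate of this expression is at most

$$
\ln(4.7387\,t)-c\left(4-\frac{\ln(19/3)-\ln4.7387}{\ln(4/3)}\right)
<0.00840-2.99\,c<0 .\tag{9}
$$

The series over $\ell$ therefore converges. As $\Lambda$ grows, only its tail contributes to (6). Hence $m(0.4356)=0$.

## 4. Results on the onset of magnetization

### 4.1 Bond observables

We now use a periodic lattice of even size $L\ge4$. For a bond $\langle xy\rangle$ let

$$
p_n=a_n\Big\langle \frac{e^{in(\theta_x-\theta_y)}}{T(\theta_x-\theta_y)}\Big\rangle .
$$

This is the probability that the bond carries the flow $n$ in the expansion of $Z$. Thus

$$
p_n=p_{-n},\qquad 0\le p_n\le a_np_0\le a_n,\qquad p_0+2\sum_{n\ge1}p_n=1 .\tag{10}
$$

We need the energy density $E=\langle\sigma_x\bar\sigma_y\rangle$ and a companion quantity $S$:

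$$
\begin{aligned}
E&=\sum_{n\in\mathbb Z}p_n\frac{a_{n-1}}{a_n}=t\,p_0+\sum_{n\ge1}\Big(\frac1{r_n}+r_{n+1}\Big)p_n,\\
S&=\sum_{n\in\mathbb Z}p_n\frac{a_n}{a_{n-1}}=\frac{p_0}t+\sum_{n\ge1}\Big(r_n+\frac1{r_{n+1}}\Big)p_n .
\end{aligned}\tag{11}
$$

By a *current* on an oriented bond we mean a function

$$
j(\theta,\theta')=\frac1{T(\theta-\theta')}\sum_{n\in\mathbb Z}J_n\,e^{in\theta-i(n-1)\theta'}
$$

with real coefficients such that $J_{1-n}=-J_n$, and $|J_n|\le\text{const}\cdot a_{n-1}$ for $n\ge1$. The first condition says that $j$ is antisymmetric in $\theta$ and $\theta'$. For two currents we define

$$
\Gamma(j,j')=\sum_{n\in\mathbb Z}p_n\frac{J_nJ'_n}{a_na_{n-1}}
=\sum_{n\ge1}(p_{n-1}+p_n)\frac{J_nJ_n'}{a_na_{n-1}} .
$$

By (2) and (10), all these series converge uniformly in $L$. From the definition of $p_n$ we also have

$$
\langle\bar\sigma_xj_{xy}\rangle=-\langle\bar\sigma_yj_{xy}\rangle
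=\sum_{n\ge1}J_n\Big(\frac{p_{n-1}}{a_{n-1}}-\frac{p_n}{a_n}\Big).\tag{12}
$$

We use two currents. The first is the spin difference $d_{xy}=\sigma_x-\sigma_y$, for which $J_n=a_{n-1}-a_n$. By (11),

$$
\langle|d|^2\rangle+\Gamma(d,d)=(2-2E)+(E+S-2)=S-E .\tag{13}
$$

The second current, $w$, has $J_1=0$ and $J_n=0.4\,a_{n-1}$ for $n\ge2$. Put $\omega=\langle\bar\sigma_xw_{xy}\rangle$, so that $\langle\bar d\,w\rangle=2\omega$ on a single bond. Inserting the coefficients in $\Gamma$ and in (12), we obtain

$$
\begin{aligned}
R&:=2\Gamma(d,w)-8\omega-\Gamma(w,w)\\
&\phantom{:}=\sum_{n\ge2}\left[\Big(\frac{0.64}{r_n}-4\Big)p_{n-1}+\Big(\frac{3.84}{r_n}-0.8\Big)p_n\right].
\end{aligned}\tag{14}
$$

### 4.2 Gaussian domination for currents

Orient the bonds and choose an arbitrary current $j_e$ on each of them. We claim that

$$
\Big\langle\Big|\sum_ej_e\Big|^2\Big\rangle\ \le\ \sum_e\Big(\langle|j_e|^2\rangle+\Gamma(j_e,j_e)\Big).\tag{15}
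$$

**Reflection.** Let $\mathcal H$ be the real space $L^2(d\varphi/2\pi)$ on the circle. Define $\Phi(\theta)\in\mathcal H$ by $\Phi(\theta)(\varphi)=\sum_n\sqrt{a_n}\,e^{in(\theta-\varphi)}$, so that $(\Phi(\theta),\Phi(\theta'))=T(\theta-\theta')$. For orthogonal operators $U_e$ on $\mathcal H$ let

$$
Z[U]=\int\prod_x\frac{d\theta_x}{2\pi}\prod_{e=\langle xy\rangle}\big(\Phi(\theta_x),U_e\Phi(\theta_y)\big).
$$

Reversing the orientation of a bond transposes its operator. We show that $|Z[U]|\le Z$ by the reflection argument of [4,13].

Cut the lattice into two mirror halves by a pair of planes that bisect bonds, and orient the cut bonds from the first half to the second. Integrating over each half gives vectors $F_+$ and $F_-$ in a tensor product with one copy of $\mathcal H$ for each cut bond. Then

$$
|Z[U]|=\big|\big(F_+,\textstyle\bigotimes_{e\ \rm cut}U_e\,F_-\big)\big|
\le\|F_+\|\,\|F_-\|=\sqrt{Z[U^+]\,Z[U^-]} .
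$$

Here $U^\pm$ consists of one half of $U$, its mirror image, and the identity on the cut bonds.

Now maximize $|Z[U]|$ over the finitely many assignments built from the given operators, their transposes and the identity. Choose a maximizer with the fewest bonds carrying an operator other than the identity. If it has such a bond, cut through that bond. Both $U^+$ and $U^-$ are then maximizers, and one of them has fewer such bonds. This is a contradiction, so the maximum is $Z$.

**Expansion.** Suppose first that only finitely many $J_n$ are nonzero. Let $P_e(\theta,\theta')$ be the real part of $Tj_e$, regarded as an antisymmetric integral kernel. Let $\hat T$ be the operator that multiplies the $n$-th Fourier mode by $a_n$.

The operator $A_e=\hat T^{-1/2}P_e\hat T^{-1/2}$ is antisymmetric and of finite rank, so $U_e=e^{sA_e}$ is orthogonal. Its bond weight is

$$
T+sP_e-\tfrac12s^2\,P_e\hat T^{-1}P_e^{\top}+O(s^3).
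$$

Since $Z[U]$ is maximal at $s=0$, its second derivative there is nonpositive. This reads

$$
\Big\langle\Big(\sum_e\frac{P_e}T\Big)^2\Big\rangle\le\sum_e\Big\langle\frac{P_e^2}{T^2}+\frac{P_e\hat T^{-1}P_e^\top}{T}\Big\rangle ,
$$

where $P_e^2$ is the pointwise square and the last numerator is the kernel of an operator product.

Add the same inequality for the imaginary parts. The two operator products add up to the kernel $\sum_nJ_n^2a_{n-1}^{-1}\cos n(\theta-\theta')$, which contributes $\Gamma(j_e,j_e)$. This proves (15) for finitely many coefficients. The general case follows by truncation, since the truncated currents converge uniformly and the series for $\Gamma$ converges.

### 4.3 Two constraints at zero magnetization

Suppose that $m(K)=0$. We show that in the limit $L\to\infty$

$$
W\,(S-E)\ \ge\ 1+\frac R6,\tag{16}
$$

$$
S+5E\ \ge\ 6+\frac R3 .\tag{17}
$$

By (a) and (b), the periodic and the free states converge to the same state. We need two of its properties.

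First, the state is extremal and rotation invariant, so $\langle\sigma_0\bar\sigma_x\rangle\to0$ as $x\to\infty$. Let $M=L^{-3}\sum_x\sigma_x$. By convexity and translation invariance, $\langle|M|^2\rangle$ is at most the mean square of the average spin in any fixed block. Letting first $L$ and then the block grow, we get $\langle|M|^2\rangle\to0$.

Second, for distinct neighbours $y$ and $y'$ of the origin,

$$
\langle w_{0y}\,\bar w_{0y'}\rangle\ge0 .\tag{18}
$$

To see this, take a cube centred at $0$ with free boundary conditions. A reflection in a coordinate plane or a diagonal plane through $0$ exchanges $y$ and $y'$. No bond joins the two open sides of this plane. Given the spins in the plane, the two sides are therefore independent mirror copies. So the left side of (18) is the mean squared modulus of a conditional expectation. The inequality passes to the infinite-volume limit.

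**Proof of (16).** Let $G$ be the periodic Green function, with $-\Delta G=\delta_0-L^{-3}$ and $\sum_xG(x)=0$. Put $h_{xy}=G(x)-G(y)$. Summation by parts and cubic symmetry give

$$
\sum_eh_ed_e=\sigma_0-M,\qquad\sum_eh_e^2=G(0)\to W,\qquad h_{0y}=\frac{1-L^{-3}}6 .
$$

In (15) take $j_e=h_ed_e$, except on the six bonds leaving the origin, where we take $j_{0y}=h_{0y}d_{0y}-w_{0y}/6$. By (18), the limit of the left side is at least

$$
1-2\omega+\tfrac16\langle|w|^2\rangle .
$$

By (13), the limit of the right side is

$$
W(S-E)-\tfrac13\big(2\omega+\Gamma(d,w)\big)+\tfrac16\big(\langle|w|^2\rangle+\Gamma(w,w)\big).
$$

Comparing the two gives (16).

**Proof of (17).** Fix a neighbour $y$ of the origin, and define $h$ in the same way from the function $G(x)-G(x-y)$. Then

$$
\sum_eh_ed_e=d_{0y},\qquad \sum_eh_e^2=h_{0y}\to\tfrac13 .
$$

Take $j_e=h_ed_e$, except that $j_{0y}=h_{0y}d_{0y}-w_{0y}/3$. In the limit, (15) becomes

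$$
2-2E-\tfrac43\omega+\tfrac19\langle|w|^2\rangle
\le\tfrac13(S-E)-\tfrac29\big(2\omega+\Gamma(d,w)\big)+\tfrac19\big(\langle|w|^2\rangle+\Gamma(w,w)\big).
$$

Multiplying by $3$ and rearranging gives (17).

### 4.4 The upper bound

Let $K=0.4762$, and suppose that $m(K)=0$. From (2),

$$
\frac1t<4.31786,\qquad t<0.23160,\qquad\frac1{r_2}<8.4789,\qquad r_2<0.11795 .
$$

In particular every coefficient in (14) is positive, so $R\ge0$. Multiply (16) by $4.03/W$ and add (17). Since $4.03/(6W)+1/3>2.99$, we get

$$
5.03\,S+0.97\,E-2.99\,R\ \ge\ \frac{4.03}W+6\ >\ 21.945 .\tag{19}
$$

By (11) and (14), the left side equals $\sum_{n\ge0}D_np_n$, where

$$
\begin{aligned}
D_0&=\frac{5.03}t+0.97\,t<21.944,\\
D_1&=5.03\,t+\frac{0.97}t+0.97\,r_2+\frac{3.1164}{r_2}+11.96<43.86,\\
D_n&=\frac{3.1164}{r_{n+1}}-\frac{10.5116}{r_n}+14.352+5.03\,r_n+0.97\,r_{n+1}\qquad(n\ge2).
\end{aligned}
$$

For $n\ge2$, eq. (2) gives $1/r_{n+1}<1.75/r_n$ and $1/r_n>8$. Hence $D_n<-5/r_n+15.2<0$.

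By (10), the left side of (19) is then at most $21.944\,(p_0+2p_1)\le21.944$. This contradicts (19). Hence $m(0.4762)>0$, and the proof of (1) is complete.

## 5. Comparison with earlier work

The table lists the rigorous bounds together with two numerical estimates.

| Method | Ref. | $K_c$ |
|---|---|---|
| Ising comparison, self-avoiding walks | [5,6,7] | $>0.4284$ |
| Ising comparison, computer-assisted | [5,8] | $>0.4328$ |
| Walks with loop suppression | this work | $\ge\mathbf{0.4356}$ |
| Monte Carlo | [1] | $0.45420(2)$ |
| Monte Carlo | [2] | $\approx0.454165$ |
| Gaussian domination for currents | this work | $\le\mathbf{0.4762}$ |
| Infrared bound | [4] | $<0.5055$ |

The width of the rigorous interval falls from $0.073$ to $0.041$. The distance from the numerical value falls from $0.051$ to $0.022$ at the upper end, and from $0.021$ to $0.019$ at the lower end.

The closest work is Qiu's study of the Ising model [8], which mentions other ferromagnets as work in progress. Both halves of our proof have counterparts there.

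For the lower bound, Qiu attaches a free energy cost to each of Fisher's walks and controls dense walks by a growth argument and Hölder's inequality. We follow this plan. His estimate of the cost uses Griffiths' inequalities, which have no direct analogue here because the one-sided weights $b_k$ do not define a ferromagnet. Inequality (4) takes their place. The cost is essential, since the condition $t\mu<1$ with (c) would give only $K_c>0.4318$. Ref. [8] also contains the bound $\mu\le4.73195$. If it is used in (9), the same argument gives $K_c\ge0.4362$.

For the upper bound, Qiu proves an infrared bound whose coefficient depends on the energy. Taking every $j_e$ proportional to $d_e$ in (15) gives the XY counterpart,

$$
2\sum_i(1-\cos k_i)\sum_xe^{ik\cdot x}\langle\sigma_0\bar\sigma_x\rangle\ \le\ S-E,
$$

where ref. [4] has $2/K$ on the right. The use of a second sum rule for the energy goes back to Kennedy, Lieb and Shastry [14].

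The current $w$ has no Ising analogue, because the spin difference is, up to a factor, the only antisymmetric function of two Ising spins. It strengthens both sum rules. It also controls the large flows, whose coefficients in $S$ are unbounded.

## 6. Conclusions

We have shown that the XY-model on the simple cubic lattice has no spontaneous magnetization for $K\le0.4356$ and is magnetized for $K\ge0.4762$. Apart from the results quoted in section 2, every step can be checked by hand.

Both arguments leave room for improvement. In (7) we kept only plaquettes, although any subgraph that avoids the bonds already used by the walk gives a valid bound. In section 4.3 we placed the current $w$ on at most six bonds, and estimates of three-site correlations would allow it on more. Rigorous bounds of Monte Carlo accuracy, for $K_c$ or for the exponents, remain open.
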